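# A direct Hilbert space proof of Wiener's approximation theorem for operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wiener's approximation theorem for operators says that the translates of a family of trace class operators span a dense subspace exactly when their Fourier–Weyl transforms have no common zero. It is due to Werner on $\mathbb R^{2n}$ and to Fulsche and Galke on general abelian phase spaces. The known proofs deduce it from Wiener's classical Tauberian theorem. We prove it directly, from one product formula and one Cauchy–Schwarz estimate. The same argument proves the classical theorem. We also obtain the extension to coorbit spaces.

## 1. The theorem and what is new

We work in the setting of Fulsche and Galke [FG]. Let $\Xi$ be a locally compact abelian group, with no countability assumption. Let $U$ be a strongly continuous, irreducible, square integrable projective unitary representation of $\Xi$ on a Hilbert space $\mathcal H$, with
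$$U_0=I,\qquad U_xU_y=m(x,y)U_{x+y}=\sigma(x,y)U_yU_x .$$
We assume that the alternating bicharacter $\sigma$ identifies $\Xi$ topologically with its dual group. We also assume that there is a self-adjoint unitary $J$ with $JU_xJ=U_{-x}$; this is equivalent to the assumption $m(x,y)=m(-x,-y)$ of [FG].

Write $\mathcal T^1$ and $\mathcal T^2$ for the trace class and the Hilbert–Schmidt class, and $\varphi\otimes\psi=\langle\cdot,\psi\rangle\varphi$. Write $L^p=L^p(\Xi)$, where $L^\infty$ is taken modulo locally null sets, so that it is the dual of $L^1$. Put
$$\alpha_xf=f(\cdot-x),\qquad \alpha_xA=U_xAU_x^*,\qquad \check A=JAJ,$$
$$f*A=A*f=\int f(x)\,\alpha_xA\,dx,\qquad A*B(x)=\operatorname{tr}(A\,\alpha_x\check B),$$
$$\hat f(s)=\int\sigma(x,s)f(x)\,dx,\qquad \hat A(s)=\operatorname{tr}(AU_s^*).$$
For $A\in\mathcal T^1$, the integral $f*A$ is a Bochner integral if $f\in L^1$ and a weak* integral if $f\in L^\infty$. An expression such as $L^1*\mathcal R$ denotes the linear span of the indicated convolutions.

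**Theorem 1** ([FG, Section 6]). *For $\mathcal R\subset\mathcal T^1$ the following are equivalent.*

- (i) *The operators $\alpha_xA$, with $x\in\Xi$ and $A\in\mathcal R$, span a dense subspace of $\mathcal T^1$.*
- (ii) *$L^1*\mathcal R$ is dense in $\mathcal T^1$.*
- (iii) *$\mathcal T^1*\mathcal R$ is dense in $L^1$.*
- (iv) *The translates of the functions $A*A$, with $A\in\mathcal R$, span a dense subspace of $L^1$.*
- (v) *The functions $\hat A$, with $A\in\mathcal R$, have no common zero.*
- (vi) *If $B\in\mathcal L(\mathcal H)$ and $A*B=0$ for all $A\in\mathcal R$, then $B=0$.*
- (vii) *If $f\in L^\infty$ and $A*f=0$ for all $A\in\mathcal R$, then $f=0$.*

### Previous proofs

Werner [We] proved the theorem on $\mathbb R^{2n}$. Further accounts are given by Kiukas, Lahti, Schultz and Werner [KLSW] and by Luef and Skrettingland [LS]. The general statement, and its extension to coorbit spaces, are in [FG].

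All proofs known to me have two stages. The first applies Wiener's classical theorem [Wi] to the functions $A*A$. The second transfers the conclusion to operators, using associativity of the convolution of three operators.

The transfer is short, and the difficulty lies in the classical theorem. Its standard proofs on a general group [Ru, Chapters 2 and 7], [Fo, Chapter 4] use:

- integrable functions whose Fourier transform equals $1$ on a given compact set;
- density in $L^1$ of the functions with compactly supported Fourier transform;
- Wiener's local division lemma, or Gelfand theory in its place.

There are other proofs on the real line, for example [Ko] and [Es], but Theorem 1 needs general groups.

### What is new

The contribution is a proof in one stage. It uses neither the classical theorem nor any of the three ingredients just listed. It also needs no associativity and no approximate identity. Besides basic functional analysis, it has two inputs.

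1. The Plancherel theorem on a locally compact abelian group, and injectivity of the Fourier transform on $L^1$ [Ru, Chapter 1].
2. The orthogonality relations ([Go], [Sh], applied to the central extension of $\Xi$ defined by $m$). These say that all matrix coefficients lie in $L^2$ and that, for a suitable Haar measure,
$$\int\langle\varphi_1,U_x\psi_1\rangle\overline{\langle\varphi_2,U_x\psi_2\rangle}\,dx=\langle\varphi_1,\varphi_2\rangle\overline{\langle\psi_1,\psi_2\rangle}.\tag{1}$$

The idea is to factor $A$ into two Hilbert–Schmidt operators. Then $\hat A(s-t)$ is, up to a phase, an inner product $\langle a(s),b(t)\rangle$ of two continuous vector-valued functions. On a small rectangle of pairs $(s,t)$ both vectors are nearly constant. So we only have to divide by a nonzero number, never by the function $\hat A$.

The individual tools have precedents. Writing a function of $s-t$ as such an inner product is the Herz–Schur multiplier viewpoint [BF]. Formula (5) below is a form of Fell's absorption principle [Fe]; see [LX] for the related twisted Fourier spaces. Step 2 is an elementary case of the principle that an operator annihilated by a Schur multiplier is supported on the zero set of that multiplier; see [ST] and [AKT]. In [AKT] the Tauberian theorem is used to show that an operator with empty support vanishes. We argue in the opposite direction. No result from these works is assumed.

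## 2. Two consequences of the orthogonality relations

Both parts of the next lemma are familiar. We prove them in full, in particular because [FG] obtains (b) under an integrability hypothesis that Theorem 1 does not have.

Since $\alpha_{-x}(U_s^*)=\sigma(x,s)U_s^*$, we have
$$\widehat{\alpha_xA}=\sigma(x,\cdot)\hat A,\qquad\text{and hence}\qquad \widehat{f*A}=\hat f\hat A\quad(f\in L^1).\tag{2}$$
The same formulas hold when $A$ is an integrable function.

**Lemma 2.**

(a) *For $A,B\in\mathcal T^1$ we have $\|A*B\|_1\le\|A\|_1\|B\|_1$ and $\widehat{A*B}(s)=m(s,-s)\hat A(s)\hat B(s)$.*

(b) *The map $A\mapsto\hat A$ extends from $\mathcal T^1$ to a unitary $\mathcal T^2\to L^2$.*

*Proof.* (a) By the singular value decomposition we may take $A=\varphi\otimes\psi$ and $\check B=\varphi'\otimes\psi'$. Then
$$A*B(x)=\langle\varphi,U_x\psi'\rangle\overline{\langle\psi,U_x\varphi'\rangle},$$
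and the bound follows from (1) and Cauchy–Schwarz. Since $\sigma(x,s)\langle\varphi,U_x\psi'\rangle=\langle U_s^*\varphi,U_xU_s^*\psi'\rangle$, relation (1) also gives $\widehat{A*B}(s)=\hat A(s)\operatorname{tr}(\check BU_s)$. Finally, $\operatorname{tr}(\check BU_s)=\operatorname{tr}(BU_{-s})=m(s,-s)\hat B(s)$.

(b) We have $\widehat{\varphi\otimes\psi}(s)=\langle\varphi,U_s\psi\rangle$. So by (1) the transform extends from the finite rank operators to an isometry $\mathcal T^2\to L^2$. This agrees with the given definition on $\mathcal T^1$, because $\sup|\hat A|\le\|A\|_1$.

Let $h$ be orthogonal to the range. By (2), $\int\sigma(x,s)\hat A(s)\overline{h(s)}\,ds=0$ for all $x\in\Xi$ and $A\in\mathcal T^1$. Hence $\hat A\bar h=0$ almost everywhere. For $A=U_s\varphi\otimes\varphi$ with $\varphi\neq0$, the continuous function $\hat A$ is nonzero at $s$. Thus $h$ vanishes almost everywhere near each point, and $h=0$ in $L^2$. ∎

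## 3. The main argument

We treat operators and functions together, using either row of the following table. For functions, the product is pointwise and the adjoint is complex conjugation.

| | $X^1$ | $X^2$ | $\tau$ | $e_s$ | $\mu$ |
|---|---|---|---|---|---|
| operators | $\mathcal T^1$ | $\mathcal T^2$ | $\operatorname{tr}$ | $U_s$ | $m$ |
| functions | $L^1$ | $L^2$ | $\int$ | $\overline{\sigma(\cdot,s)}$ | $1$ |

In both cases the following hold.

- We have $e_se_t=\mu(s,t)e_{s+t}$ and $\hat A(s)=\tau(Ae_s^*)$. The inner product of $X^2$ is $\langle Y,Z\rangle=\tau(YZ^*)$.
- The elements of $X^1$ are exactly the products $YZ^*$ with $Y,Z\in X^2$, and $\|YZ^*\|_1\le\|Y\|_2\|Z\|_2$.
- For $Y\in X^2$, the map $s\mapsto e_s^*Y$ is norm continuous. This is clear for $Y$ of finite rank or of compact support, and such $Y$ are dense.
- The Fourier transform is injective on $X^1$. With Haar measure in the frequency variable suitably scaled, it is a unitary $X^2\to L^2$. We denote its inverse by $W$.

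**Proposition 3.** *For $\mathcal R\subset X^1$ the following are equivalent.*

- (a) *The translates of the elements of $\mathcal R$ span a dense subspace of $X^1$.*
- (b) *$L^1*\mathcal R$ is dense in $X^1$.*
- (c) *The functions $\hat A$, with $A\in\mathcal R$, have no common zero.*

*Proof.* The integral $f*A$ lies in the closed span of the translates of $A$, so (b) implies (a). If $s$ is a common zero, then by (2) the nonzero bounded functional $C\mapsto\hat C(s)$ annihilates all the translates. So (a) implies (c).

Assume (c), and let $\Phi$ be a bounded linear functional on $X^1$ that vanishes on $L^1*\mathcal R$. By Hahn–Banach, we must show that $\Phi=0$. Every element of $X^1$ has the form $W(u)W(v)^*$. It therefore suffices to show that the bounded sesquilinear form
$$Q(u,v)=\Phi\big(W(u)W(v)^*\big),\qquad u,v\in L^2,$$
is zero.

**Step 1: a product formula.** Let $A=YZ^*\in X^1$, and put $a(s)=e_s^*Y$ and $b(t)=e_t^*Z$. The multiplication rule gives
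$$e_te_{z+t}^*=\mu(z,t)e_z^*,\qquad e_{z+t}^*e_z=\mu(z,t)e_t^*.$$
By the first identity,
$$\langle a(z+t),b(t)\rangle=\tau(Ae_te_{z+t}^*)=\mu(z,t)\hat A(z).\tag{3}$$
By the second, $\widehat{e_zC}(z+t)=\mu(z,t)\hat C(t)$ for $C\in X^1\cap X^2$, and by density for $C\in X^2$. Since $W$ is unitary, it follows that
$$\big(W(u)W(v)^*\big)^{\wedge}(z)=\langle W(u),e_zW(v)\rangle=\int u(z+t)\overline{v(t)}\;\overline{\mu(z,t)}\,dt.\tag{4}$$
In particular, the function case of (4) provides an $f\in L^1$ with $\hat f(z)=\int u(z+t)\overline{v(t)}\,dt$. (Rescaling $dt$ only rescales $f$.)

Let $a_j$ and $b_j$ be the coordinate functions of $a$ and $b$ in an orthonormal basis of $X^2$. On a compact subset of $\Xi$ only countably many are nonzero, since $a$ and $b$ have separable range there. We claim that, for compactly supported $u,v\in L^2$,
$$\sum_jW(ua_j)\,W(vb_j)^*=f*A.\tag{5}$$
By Cauchy–Schwarz,
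$$\sum_j\|ua_j\|_2\|vb_j\|_2\le\|u\|_2\|v\|_2\|Y\|_2\|Z\|_2 .$$
So the series converges absolutely in $X^1$, and we may sum (4) under the integral. By (3), the Fourier transform of the left side of (5) at $z$ is
$$\int u(z+t)\overline{v(t)}\,\langle a(z+t),b(t)\rangle\,\overline{\mu(z,t)}\,dt=\hat f(z)\hat A(z).$$
Now (2) and injectivity give (5). If $A$ is a scalar multiple of an element of $\mathcal R$, applying $\Phi$ yields
$$\sum_jQ(ua_j,vb_j)=0.\tag{6}$$

**Step 2: $Q$ vanishes locally.** Fix $s_0,t_0\in\Xi$. By (c), some $A\in\mathcal R$ has $\hat A(s_0-t_0)\neq0$. Rescale it so that $A=YZ^*$ with $\|Y\|_2=\|Z\|_2=1$. Then $a$ and $b$ take values in the unit sphere, and by (3)
$$c:=\langle a(s_0),b(t_0)\rangle\ne0 .$$
Choose compact neighbourhoods $E$ of $s_0$ and $F$ of $t_0$ such that
$$\|a(s)-a(s_0)\|_2\le|c|/4\quad(s\in E),\qquad \|b(t)-b(t_0)\|_2\le|c|/4\quad(t\in F).$$
Let $M<\infty$ be the norm of $Q$ restricted to $L^2(E)\times L^2(F)$. For unit vectors $u\in L^2(E)$ and $v\in L^2(F)$, equation (6) gives
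$$\begin{aligned}
c\,Q(u,v)&=\sum_jQ\big(ua_j(s_0),\,vb_j(t_0)\big)-\sum_jQ(ua_j,vb_j)\\
&=\sum_jQ\big(u(a_j(s_0)-a_j),\,vb_j(t_0)\big)+\sum_jQ\big(ua_j,\,v(b_j(t_0)-b_j)\big).
\end{aligned}$$
Every pair of arguments still lies in $L^2(E)\times L^2(F)$. By Cauchy–Schwarz, the first sum in the last line therefore has modulus at most
$$M\Big(\int_E|u(s)|^2\,\|a(s_0)-a(s)\|_2^2\,ds\Big)^{1/2}\|b(t_0)\|_2\le M|c|/4 .$$
The second sum has the same bound. Hence $|Q(u,v)|\le M/2$. Taking the supremum gives $M\le M/2$, so $M=0$.

**Step 3: $Q$ vanishes.** Let $K\subset\Xi$ be compact. Cover $K\times K$ by finitely many rectangles $E_i\times F_i$ from Step 2. Partition $K$ into finitely many Borel pieces according to membership in the sets $E_i$ and $F_i$. The product of any two nonempty pieces meets some $E_i\times F_i$, and so is contained in it. Thus $Q=0$ on $L^2(K)\times L^2(K)$. Compactly supported functions are dense in $L^2$, so $Q=0$. ∎

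**Remark.** The function case does not use self-duality. Letting $s,t,z$ range over the dual group, it proves Wiener's classical theorem on every locally compact abelian group.

## 4. Proof of Theorem 1

The operator case of Proposition 3 is (i)⇔(ii)⇔(v).

Cyclicity of the trace and $J(\alpha_xC)J=\alpha_{-x}\check C$ give $C*A=A*C$ and $\alpha_x(C*A)=(\alpha_xC)*A$. So $\mathcal T^1*\mathcal R$ is a translation invariant subspace of $L^1$. By Lemma 2(a), the Fourier transforms of the three families
$$\mathcal R,\qquad \mathcal T^1*\mathcal R,\qquad\{A*A:A\in\mathcal R\}$$
have the same common zeros. The function case of Proposition 3 therefore gives (iii)⇔(v)⇔(iv).

Finally, for $A,C\in\mathcal T^1$, $B\in\mathcal L(\mathcal H)$ and $f\in L^\infty$, the definitions read
$$A*B(x)=\operatorname{tr}\big((\alpha_{-x}A)\check B\big),\qquad \operatorname{tr}\big((A*f)\check C\big)=\int f(-x)\,(C*A)(x)\,dx.\tag{7}$$
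So (vi) says that no nonzero bounded functional annihilates all translates of $\mathcal R$. Likewise, (vii) says that none annihilates $\mathcal T^1*\mathcal R$. By Hahn–Banach, (vi)⇔(i) and (vii)⇔(iii). ∎

## 5. Coorbit spaces

We now deduce the extension stated in [FG, Section 7]. As there, assume that there is a unit vector $\varphi_0=J\varphi_0$ with $V\varphi_0\in L^1$, where $V\psi(x)=\langle\psi,U_x\varphi_0\rangle$.

Let $\mathrm{Co}_1=\{\psi\in\mathcal H:V\psi\in L^1\}$, with norm $\|V\psi\|_1$. For $1<p<\infty$, let $\mathrm{Co}_p$ be the space of bounded antilinear functionals $\psi$ on $\mathrm{Co}_1$ with $V\psi\in L^p$, with norm $\|V\psi\|_p$. Let $q$ be the conjugate exponent. Write $\mathcal N$ for the nuclear operators on $\mathrm{Co}_p$. Write $\mathcal S=\mathrm{Co}_1\widehat\otimes_\pi\mathrm{Co}_1$ for the space of operators $\sum\varphi_n\otimes\psi_n$ with $\sum\|\varphi_n\|_{\mathrm{Co}_1}\|\psi_n\|_{\mathrm{Co}_1}<\infty$.

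We recall the standard facts that give the statement its meaning ([FGr], [Ch]; for nuclear operators, [Ry]).

- The projection $VV^*$ has an integral kernel of modulus $|V\varphi_0(x-y)|$. It is therefore bounded on $L^p$, and $V$ identifies $\mathrm{Co}_p$ with its range there. In particular $\mathrm{Co}_2=\mathcal H$, and $\mathrm{Co}_1$ embeds continuously and densely in $\mathrm{Co}_p$.
- As a complemented subspace of $L^p$, the space $\mathrm{Co}_p$ is reflexive and has the approximation property, and its antidual is $\mathrm{Co}_q$. So the trace is defined on $\mathcal N$ and identifies $\mathcal N'$ with $\mathcal L(\mathrm{Co}_p)$. The space $\mathcal S$ is dense in both $\mathcal N$ and $\mathcal T^1$.
- Since $|VU_x\psi|=\alpha_x|V\psi|$ and $VJ\psi(x)=V\psi(-x)$, the operators $U_x$ and $J$ are isometries of these coorbit spaces. The inequality $\|\psi\|_{\mathrm{Co}_p}\le\|\psi\|_{\mathrm{Co}_1}^{1/p}\|\psi\|_{\mathcal H}^{1/q}$ and density show that $U$ is strongly continuous on $\mathrm{Co}_p$, and likewise on $\mathrm{Co}_q$. Hence $\alpha$ is strongly continuous on $\mathcal N$.

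**Theorem 4.** *Let $1<p<\infty$ and $\mathcal R\subset\mathcal S$. Let (i′)–(vii′) be the conditions of Theorem 1 with $\mathcal T^1$ and $\mathcal L(\mathcal H)$ replaced by $\mathcal N$ and $\mathcal L(\mathrm{Co}_p)$. Each of them is equivalent to (v). In particular, they do not depend on $p$.*

*Proof.* Conditions (iv) and (v) are unchanged. For $\psi\in\mathrm{Co}_p$ and $\varphi\in\mathrm{Co}_1$ we have
$$|\langle\psi,U_x\varphi\rangle|\le\int|V\psi(y)|\,|V\varphi(y-x)|\,dy .$$
By Young's inequality, the left side has $L^p$ norm at most $\|\psi\|_{\mathrm{Co}_p}\|\varphi\|_{\mathrm{Co}_1}$. The same holds with $q$ in place of $p$. Hölder's inequality, applied to the rank one formula in the proof of Lemma 2(a), gives
$$\|C*A\|_1\le\|C\|_{\mathcal N}\|A\|_{\mathcal S}.$$
Thus $\mathcal N*\mathcal R$, $\mathcal S*\mathcal R$ and $\mathcal T^1*\mathcal R$ have the same closure in $L^1$, and (iii′)⇔(iii).

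As before, (7) gives (i′)⇔(vi′) and (iii′)⇔(vii′). The first paragraph of the proof of Proposition 3 gives (ii′)⇒(i′)⇒(v). By Theorem 1, it remains to prove (iv)⇒(ii′).

Let $\Phi\in\mathcal N'$ vanish on $L^1*\mathcal R$, and let $C\in\mathcal S$. For $A\in\mathcal R$ and $x\in\Xi$ we have
$$\big(\alpha_x(A*A)\big)*C=\big(\alpha_x(A*C)\big)*A .$$
This holds in $\mathcal T^1$ because both sides have Fourier transform $\sigma(x,s)m(s,-s)\hat A(s)^2\hat C(s)$. It then holds in $\mathcal N$, because an operator is determined by its matrix coefficients between vectors of $\mathrm{Co}_1$, and these are the same scalar integrals in both spaces.

Applying $\Phi$, we see that the bounded continuous function $y\mapsto\Phi(\alpha_yC)$ integrates to zero against every translate of every $A*A$. By (iv) it vanishes, so $\Phi(C)=0$. Since $\mathcal S$ is dense in $\mathcal N$, we get $\Phi=0$. ∎

## References

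[AKT] M. Anoussis, A. Katavolos, I. G. Todorov, *Ideals of the Fourier algebra, supports and harmonic operators*, arXiv:1407.3380.

[BF] M. Bożejko, G. Fendler, *Herz–Schur multipliers and completely bounded multipliers of the Fourier algebra of a locally compact group*, Boll. Un. Mat. Ital. A (6) 3 (1984), 297–302.

[Ch] O. Christensen, *Atomic decomposition via projective group representations*, Rocky Mountain J. Math. 26 (1996), 1289–1312.

[Es] J. Esterle, *A complex-variable proof of the Wiener tauberian theorem*, Ann. Inst. Fourier 30 (1980), no. 2, 91–96.

[Fe] J. M. G. Fell, *Weak containment and induced representations of groups*, Canad. J. Math. 14 (1962), 237–268.

[FG] R. Fulsche, N. Galke, *Quantum harmonic analysis on locally compact abelian groups*, arXiv:2308.02078.

[FGr] H. G. Feichtinger, K. Gröchenig, *Banach spaces related to integrable group representations and their atomic decompositions, I*, J. Funct. Anal. 86 (1989), 307–340.

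[Fo] G. B. Folland, *A Course in Abstract Harmonic Analysis*, 2nd ed., CRC Press, 2016.

[Go] R. Godement, *Sur les relations d'orthogonalité de V. Bargmann, II*, C. R. Acad. Sci. Paris 225 (1947), 657–659.

[KLSW] J. Kiukas, P. Lahti, J. Schultz, R. F. Werner, *Characterization of informational completeness for covariant phase space observables*, J. Math. Phys. 53 (2012), 102103.

[Ko] J. Korevaar, *Distribution proof of Wiener's Tauberian theorem*, Proc. Amer. Math. Soc. 16 (1965), 353–355.

[LS] F. Luef, E. Skrettingland, *Convolutions for localization operators*, J. Math. Pures Appl. 118 (2018), 288–316.

[LX] H. H. Lee, X. Xiong, *Twisted Fourier(-Stieltjes) spaces and amenability*, arXiv:1910.05888.

[Ru] W. Rudin, *Fourier Analysis on Groups*, Interscience, 1962.

[Ry] R. A. Ryan, *Introduction to Tensor Products of Banach Spaces*, Springer, 2002.

[Sh] D. S. Shucker, *Square integrable representations of unimodular groups*, Proc. Amer. Math. Soc. 89 (1983), 169–172.

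[ST] V. Shulman, L. Turowska, *Operator synthesis II: Individual synthesis and linear operator equations*, J. Reine Angew. Math. 590 (2006), 143–187.

[We] R. F. Werner, *Quantum harmonic analysis on phase space*, J. Math. Phys. 25 (1984), 1404–1411.

[Wi] N. Wiener, *Tauberian theorems*, Ann. of Math. (2) 33 (1932), 1–100.
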